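\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fZ}{\mathfrak{Z}}

\title{A short proof of stability and convergence for a pointwise divergence-free discretization of the linearized Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main result of Hanot on the vorticity-velocity-pressure form of the linearized Navier-Stokes equations: the problem is well-posed, its discretization by a de Rham subcomplex is uniformly stable on fine meshes, and the error is quasi-optimal. On divergence-free velocities, three test functions bound the energy norm by the residual and by a compact term which does not depend on the mesh. Stability and existence then follow by taking weak limits. The proof uses no dual problem, no auxiliary Stokes problem and no improved $L^2$ estimates. It only requires uniqueness for the continuous problem, so the regularity assumptions of the original theorem are removed.
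\end{abstract}

\noindent\textbf{Key words.} Finite element exterior calculus, Navier-Stokes equations, lower order terms, discrete compactness, pressure-robustness.

\smallskip
\noindent\textbf{AMS subject classifications.} 65N12, 65N30, 76D07, 76M10.

\section{Introduction}
This paper deals with finite element schemes for incompressible flow whose velocity is exactly divergence free. Finite element exterior calculus \cite{AFW,Arnold} provides such schemes at any order, with the vorticity in $H(\mathrm{curl})$, the velocity in $H(\mathrm{div})$ and the pressure in $L^2$. We consider the scheme studied by Hanot \cite{Hanot}.

Let $\Omega\subset\mathbb{R}^3$ be a bounded Lipschitz domain and let $\nu>0$ be the viscosity. In terms of the vorticity $\omega=\nabla\times u$ and of the Bernoulli pressure $p$, the Navier-Stokes equations are
\[
u_t+\omega\times u+\nu\nabla\times\omega+\nabla p=f,\qquad \nabla\cdot u=0 .
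\]
Each step of a linearly implicit time discretization is a problem of the following type, where the spaces are those of Section \ref{sec:setting}. Given $f_2,f_3\in L^2$, find $(\omega,u,p,\phi)\in V^1\times V^2\times V^3\times\fH^3$ such that for all $(\tau,v,q,\chi)$ in the same space,
\begin{equation}\label{eq:problem}
\begin{aligned}
\ip{\omega}{\tau}-\ip{u}{\nabla\times\tau}&=0,\\
\ip{\nu\nabla\times\omega+l_3\omega+l_5u}{v}-\ip{p}{\nabla\cdot v}&=\ip{f_2}{v},\\
\ip{\nabla\cdot u+\phi}{q}&=\ip{f_3}{q},\\
\ip{p}{\chi}&=0 .
\end{aligned}
\end{equation}
Here $l_3$ and $l_5$ are arbitrary bounded linear maps on $L^2$. For a time step $\delta t$ and a parameter $\theta\in[0,1]$ they are
\begin{equation}\label{eq:step}
l_3\omega=\theta\,\omega\times u^{n-1},\qquad l_5u=\frac{1}{\delta t}u+(1-\theta)\,\omega^{n-1}\times u .
\end{equation}

The main result of \cite{Hanot} assumes that the primal and dual operators of \eqref{eq:problem} are invertible and satisfy some regularity conditions. It states that \eqref{eq:problem} is well-posed, that its discretization is uniformly stable for small mesh sizes $h$, and that the error in the energy norm is quasi-optimal. The proof adapts the duality argument of Arnold \& Li \cite{ArnoldLi}, which goes back to Schatz \cite{Schatz}. It starts from a G\aa rding inequality with remainder $\norm{u}$. This remainder is not compact for the energy norm, and removing it requires a careful discrete approximation of the dual solution. The approximation is built from an auxiliary Stokes problem, six improved $L^2$ estimates for that problem, and a generalized canonical projection. Anaya et al.\ \cite{Anaya} give a direct analysis of the Oseen case, but under a condition of CFL type which makes the lower order terms coercive. For scalar elliptic equations in mixed form, stability with merely bounded coefficients is proved by Carstensen et al.\ \cite{CNP}.

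Let us describe our argument. A divergence-free velocity is the curl of a potential $Ru$, up to a harmonic field. Testing the first line of \eqref{eq:problem} with the projection of $Ru$ replaces the remainder $\norm{u}$ by the norms of $Ru$ and of the harmonic part of $u$ (Lemma \ref{lem:garding}). These are compact functions of $u$, and they are the same for every mesh. A weak limit then gives discrete stability directly from continuous uniqueness, and a second weak limit gives continuous existence (Theorem \ref{th:reduced}). What remains is the usual recovery of the pressure.

The result of \cite{Hanot} is contained in Theorem \ref{th:main} and Corollary \ref{cor:error}. Our only hypothesis on $l_3$ and $l_5$, besides boundedness, is the necessary one:
\begin{equation}\label{eq:U}\tag{U}
\text{for $f_2=0$ and $f_3=0$, the only solution of \eqref{eq:problem} is zero.}
\end{equation}

The tools are not new. The elimination of the pressure is Brezzi's \cite{Brezzi}, and it is applied to this formulation in \cite{Anaya}. Testing with the vorticity and with its curl is done in \cite{Anaya,ArnoldLi,Hanot}, and testing with a potential is part of the inf-sup proof of \cite{AFW}. Lemma \ref{lem:garding} is a form of Kikuchi's discrete compactness \cite{Kikuchi}; that $L^2$-bounded commuting projections give this property is known from \cite{Christiansen,CW13}. Weak limit proofs of Galerkin stability are classical, see \cite{HW}. Our contribution is to combine these tools so that the duality analysis, and the regularity it needs, can be dropped.

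The paper is arranged as follows. Section \ref{sec:setting} fixes the spaces and the assumptions. Section \ref{sec:reduced} treats the problem restricted to divergence-free velocities and contains the core of the proof. Section \ref{sec:linearized} deduces the results on \eqref{eq:problem}. In Section \ref{sec:conserved} we compare \eqref{eq:U} with the hypotheses of \cite{Hanot} and check the conservation properties. Appendix \ref{sec:constants}, on which the proof does not depend, discusses the size of the constants.

\section{Setting}\label{sec:setting}

\subsection{Function spaces}
We have in mind $W^1=W^2=L^2(\Omega)^3$ and $W^3=V^3=L^2(\Omega)$, with $d$ the curl on $V^1$ and the divergence on $V^2$. The choice $V^1=H(\mathrm{curl})$, $V^2=H(\mathrm{div})$ imposes $u\times n=0$ and $p=0$ on the boundary. The choice $V^1=H_0(\mathrm{curl})$, $V^2=H_0(\mathrm{div})$ imposes $\omega\times n=0$ and $u\cdot n=0$. On a Lipschitz polyhedron with shape-regular simplicial meshes, the spaces $P_r^-\Lambda^k$ satisfy the assumptions below in both cases \cite{Picard,CW08,AFW}. The proofs use only these assumptions.

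\subsection{Notation}
Let $W^0\to W^1\to W^2\to W^3\to0$ be a complex of real Hilbert spaces. The differentials $d$ are closed and densely defined, with domains $V^k$ and $V^3=W^3$. Their adjoints $d^*$ have domains $V^*_k$.
\begin{itemize}
\item $\norm{\cdot}$ is the norm of $W^k$, and $\norm{v}_V^2:=\norm{v}^2+\norm{dv}^2$. Products carry the Hilbert product norm.
\item $\fZ^k$ is the kernel of $d$ in $V^k$, $\fB^k:=dV^{k-1}$ and $\fH^k:=\fZ^k\cap(\fB^k)^\perp$.
\item $V_h^k\subset V^k$ are finite-dimensional spaces with $dV^k_h\subset V_h^{k+1}$. The spaces $\fZ^k_h$, $\fB^k_h$ and $\fH^k_h$ are defined from them in the same way.
\item $P_A$ is the $W$-orthogonal projection on $A$, and $P_h$ is the one on $V_h^k$.
\item $E(v):=\inf_{w\in V_h^k}\norm{v-w}$ and $E_V(v):=\inf_{w\in V_h^k}\norm{v-w}_V$.
\end{itemize}
The maps $l_3:W^1\to W^2$ and $l_5:W^2\to W^2$ are bounded and independent of $h$. Throughout we make the standing assumptions of \cite{Hanot}, where the third is implicit:
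\begin{itemize}
\item[(A1)] The inclusions $V^k\cap V_k^*\subset W^k$ are compact.
\item[(A2)] There are projections $\pi_h:V^k\to V^k_h$ with $d\pi_h=\pi_hd$ and $\norm{\pi_hv}\le c_\pi\norm{v}$, for some $c_\pi\ge1$ independent of $h$.
\item[(A3)] $E(v)\to0$ as $h\to0$, for every $v\in V^k$.
\end{itemize}
It follows that $\norm{\pi_hv}_V\le c_\pi\norm{v}_V$ and
\[
\norm{v-\pi_hv}\le(1+c_\pi)E(v),\qquad \norm{v-\pi_hv}_V\le(1+c_\pi)E_V(v).
\]
Applying the first bound to $v$ and to $dv$ shows that $\pi_hv\to v$ in $V^k$. The value $h=0$ will stand for the continuous setting, with $V^k_h=V^k$ and $\pi_h=I$; we then omit the index.

We quote one standard fact \cite[Chapter 4]{Arnold}: under (A1) each $\fB^k$ is closed, each $\fH^k$ is finite-dimensional, and the Poincar\'e inequality $\norm{\rho}_V\le c_p\norm{d\rho}$ holds for $\rho\in V^k$ orthogonal to $\fZ^k$. Hence for $k=1,2$ there is a linear potential operator $R:W^{k+1}\to V^k$ with
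\[
dRv=P_\fB v,\qquad Rv\perp\fZ^k,\qquad \norm{Rv}_V\le c_p\norm{v}.
\]
Since $Rv\perp\fB^k$, we have $Rv\in V_k^*$ and $d^*Rv=0$. So by (A1), $R$ is compact from $W^{k+1}$ to $W^k$. Moreover $\pi_hR$ gives discrete potentials:
\begin{equation}\label{eq:lift}
\forall b\in\fB^3_h,\qquad d\pi_hRb=b,\qquad \norm{\pi_hRb}_V\le c_\pi c_p\norm{b}.
\end{equation}
Unless stated otherwise, the constant hidden in $\lesssim$ depends only on $\nu$, $\norm{l_3}$, $\norm{l_5}$, $c_p$ and $c_\pi$.

\section{Divergence-free problem}\label{sec:reduced}
We begin with the problem obtained by restricting the velocity and its test function to the kernel of $d$.

\begin{definition}
Let $a$ be the bounded bilinear form on $V^1\times V^2$ given by
\[
a((\omega,u),(\tau,v)):=\ip{\omega}{\tau}-\ip{u}{d\tau}+\ip{\nu d\omega+l_3\omega+l_5u}{v}.
\]
For $h\ge0$ let $X_h:=V^1_h\times\fZ^2_h$, and for $x\in X_h$ let
\[
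r_h(x):=\sup\{a(x,y):\ y\in X_h,\ \norm{y}_V\le1\}.
\]
\end{definition}

The space $X$ is closed in $V^1\times V^2$, and we have $X_h\subset X$ and $\pi_hX\subset X_h$. Given a bounded linear form $F$ on $X_h$, the problem is to find $x\in X_h$ such that
\begin{equation}\label{eq:reduced}
\forall y\in X_h,\qquad a(x,y)=F(y).
\end{equation}

\subsection{Elimination of the pressure}

\begin{lemma}\label{lem:pressure}
Let $h\ge0$ and let $G$ be a bounded linear form on $V_h^2$ which vanishes on $\fZ^2_h$. There is a unique $p\in\fB^3_h$ such that $\ip{p}{dv}=G(v)$ for all $v\in V^2_h$, and $\norm{p}\lesssim\norm{G}$.
\end{lemma}
\begin{proof}
By \eqref{eq:lift} we have $v-\pi_hRdv\in\fZ^2_h$, so $G(v)=G(\pi_hRdv)$. The condition on $p$ therefore says that $p$ is the Riesz representative of $b\mapsto G(\pi_hRb)$ on $\fB^3_h$.
\end{proof}

\begin{lemma}\label{lem:U}
Assumption \eqref{eq:U} holds if and only if $x=0$ is the only $x\in X$ with $r(x)=0$.
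\end{lemma}
\begin{proof}
If $x=(\omega,u)\in X$ and $r(x)=0$, Lemma \ref{lem:pressure} with $G(v)=a(x,(0,v))$ gives $p$ such that $(\omega,u,p,0)$ solves the homogeneous problem. So \eqref{eq:U} implies $x=0$. Conversely, a solution of the homogeneous problem has $du=0$, $\phi=0$ and $p\in\fB^3$ by the last two lines of \eqref{eq:problem}, and $r(\omega,u)=0$ by the first two. If $(\omega,u)=0$, then $p\perp\fB^3$ and so $p=0$.
\end{proof}

\subsection{A G\aa rding inequality with compact remainder}

\begin{lemma}\label{lem:garding}
For all $h\ge0$ and $x=(\omega,u)\in X_h$,
\[
\norm{x}_V\lesssim r_h(x)+\norm{Ru}+\norm{P_\fH u}.
\]
\end{lemma}
\begin{proof}
By homogeneity we take $\norm{x}_V=1$. Let $\epsilon$ be the right-hand side. We must bound $\epsilon$ from below, so we may assume $\epsilon\le1$.

Since $du=0$ we have $u=dRu+P_\fH u$. Applying $\pi_h$, which fixes $u$, gives
\[
u=d\rho+\pi_hP_\fH u,\qquad \rho:=\pi_hRu\in V_h^1,
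\]
with $\norm{\rho}\lesssim\epsilon$, $\norm{\pi_hP_\fH u}\lesssim\epsilon$ and $\norm{\rho}_V\lesssim1$. We test successively with $(\rho,0)$, $(\omega,0)$ and $(0,d\omega)$, which all belong to $X_h$:
\begin{alignat*}{2}
\norm{u}^2&=-a(x,(\rho,0))+\ip{\omega}{\rho}+\ip{u}{\pi_hP_\fH u}&&\lesssim\epsilon,\\
\norm{\omega}^2&=a(x,(\omega,0))+\ip{u}{d\omega}&&\le\epsilon+\norm{u}\lesssim\epsilon^{1/2},\\
\nu\norm{d\omega}^2&=a(x,(0,d\omega))-\ip{l_3\omega+l_5u}{d\omega}&&\lesssim\epsilon+\norm{\omega}+\norm{u}\lesssim\epsilon^{1/4}.
\end{alignat*}
Thus $1=\norm{u}^2+\norm{\omega}^2+\norm{d\omega}^2\lesssim\epsilon^{1/4}$.
\end{proof}

\subsection{Continuous and discrete well-posedness}

\begin{theorem}\label{th:reduced}
Assume \eqref{eq:U}. There is $h_0>0$ such that \eqref{eq:reduced} has a unique solution for every $h\in[0,h_0]$ and every $F$. For $h=0$ the map $F\mapsto x$ has a finite norm $M$, and for all $h\in[0,h_0]$,
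\begin{equation}\label{eq:stab}
\forall x\in X_h,\qquad \norm{x}_V\lesssim(1+M)\,r_h(x).
\end{equation}
\end{theorem}
\begin{proof}
If $h_n\to0$ and $x_n\in X_{h_n}$ is bounded, a subsequence converges weakly to some $x\in X$. Since $\pi_{h_n}y\to y$ strongly, along this subsequence
\begin{equation}\label{eq:limit}
\forall y\in X,\qquad a(x,y)=\lim_{n\to\infty} a(x_n,\pi_{h_n}y).
\end{equation}

\emph{Stability.} For $h>0$ let $\beta_h$ be the infimum of $r_h$ on the unit sphere of $X_h$, and let $\beta:=\liminf_{h\to0}\beta_h$. Take $h_n\to0$ and unit vectors $x_n=(\omega_n,u_n)\in X_{h_n}$ such that $r_{h_n}(x_n)\to\beta$ and $x_n\rightharpoonup x=(\omega,u)$. By \eqref{eq:limit} we have $r(x)\le\beta$. By compactness $Ru_n\to Ru$ in $W^1$ and $P_\fH u_n\to P_\fH u$ in $W^2$. Passing to the limit in Lemma \ref{lem:garding} gives
\begin{equation}\label{eq:beta}
1\lesssim\beta+\norm{Ru}+\norm{P_\fH u}\lesssim\beta+\norm{x}_V .
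\end{equation}
If $\beta=0$ then $x=0$ by Lemma \ref{lem:U}, which contradicts \eqref{eq:beta}. Hence $\beta>0$, and there is $h_0>0$ such that $\beta_h\ge\beta/2$ for $h\in(0,h_0]$. For these $h$, the square linear system \eqref{eq:reduced} is uniquely solvable.

\emph{Existence for $h=0$.} Given $F\in X'$, solve \eqref{eq:reduced} with the restriction of $F$ to $X_h$, for $h\in(0,h_0]$. The solutions are bounded by $2\norm{F}/\beta$. By \eqref{eq:limit} a weak limit of them solves the continuous problem, with the same bound. This solution is unique by Lemma \ref{lem:U}. So $M$ is finite and \eqref{eq:stab} holds for $h=0$.

\emph{The constant.} We now know that the limit $x$ in \eqref{eq:beta} satisfies $\norm{x}_V\le Mr(x)\le M\beta$. Hence $1\lesssim(1+M)\beta$, which gives \eqref{eq:stab} for $h\in(0,h_0]$.
\end{proof}

\section{Linearized problem}\label{sec:linearized}
We return to the four unknowns. In this section the hidden constants may also depend on $M$.

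\subsection{Well-posedness}
Let $\mathbf{V}_h:=V_h^1\times V_h^2\times V_h^3\times\fH_h^3$. For $\mathbf{u}=(\omega,u,p,\phi)$ and $\mathbf{v}=(\tau,v,q,\chi)$ we set
\[
B(\mathbf{u},\mathbf{v}):=a((\omega,u),(\tau,v))-\ip{p}{dv}+\ip{du+\phi}{q}+\ip{p}{\chi}.
\]
Given a bounded linear form $\mathbf{F}$ on $\mathbf{V}_h$, we seek $\mathbf{u}\in\mathbf{V}_h$ such that
\begin{equation}\label{eq:full}
\forall\mathbf{v}\in\mathbf{V}_h,\qquad B(\mathbf{u},\mathbf{v})=\mathbf{F}(\mathbf{v}).
\end{equation}
For $\mathbf{F}(\mathbf{v})=\ip{f_2}{v}+\ip{f_3}{q}$, this is \eqref{eq:problem} when $h=0$ and the scheme of \cite{Hanot} when $h>0$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:U}. For every $h\in[0,h_0]$ and every $\mathbf{F}$, problem \eqref{eq:full} has a unique solution, and $\norm{\mathbf{u}}_V\lesssim\norm{\mathbf{F}}$.
\end{theorem}
\begin{proof}
Write $\mathbf{F}(\mathbf{v})=F(\tau,v)+\ip{g_3}{q}+\ip{g_4}{\chi}$ with $g_3\in V_h^3$ and $g_4\in\fH^3_h$. Since $V_h^3=\fB^3_h\oplus\fH^3_h$, the equations tested with $q$ and $\chi$ are equivalent to
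\[
\phi=P_{\fH_h}g_3,\qquad du=P_{\fB_h}g_3,\qquad P_{\fH_h}p=g_4 .
\]
Let $w:=\pi_hRP_{\fB_h}g_3$. By \eqref{eq:lift} the middle equation means that $x:=(\omega,u-w)\in X_h$. Testing with $y=(\tau,v)\in X_h$ removes the pressure and leaves
\[
a(x,y)=F(y)-a((0,w),y).
\]
By Theorem \ref{th:reduced} this determines exactly one $x$. For this $x$, the form $G(v):=a((\omega,u),(0,v))-F(0,v)$ vanishes on $\fZ^2_h$. The remaining equations are $\ip{p}{dv}=G(v)$ for $v\in V_h^2$, and by Lemma \ref{lem:pressure} they determine exactly one $P_{\fB_h}p$. The bounds \eqref{eq:lift}, \eqref{eq:stab} and that of Lemma \ref{lem:pressure} control $w$, $x$ and $p$ in turn by $\norm{\mathbf{F}}$.
\end{proof}

\subsection{Error estimate}

\begin{corollary}\label{cor:error}
Assume \eqref{eq:U}, and let $h\in(0,h_0]$, $f_2\in W^2$ and $f_3\in W^3$. Let $(\omega,u,p,\phi)$ and $(\omega_h,u_h,p_h,\phi_h)$ be the continuous and discrete solutions. Then
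\begin{align}
\norm{\omega-\omega_h}_V+\norm{u-u_h}_V&\lesssim E_V(\omega)+E_V(u),\label{eq:err1}\\
\norm{p-p_h}+\norm{\phi-\phi_h}&\lesssim E_V(\omega)+E_V(u)+E(p)+E(\phi).\label{eq:err2}
\end{align}
\end{corollary}
\begin{proof}
Let $e:=(\omega-\omega_h,u-u_h)$. The two problems give
\begin{gather}
\forall(\tau,v)\in V_h^1\times V_h^2,\qquad a(e,(\tau,v))=\ip{p-p_h}{dv},\label{eq:orth}\\
du+\phi=f_3,\qquad du_h+\phi_h=P_hf_3.\label{eq:div}
\end{gather}

Both $\phi$ and $\phi_h$ are orthogonal to $\fB^3_h$, so $du_h=P_{\fB_h}du$. Therefore $b:=du_h-d\pi_hu$ equals $P_{\fB_h}d(u-\pi_hu)$. By \eqref{eq:lift}, the field $w:=\pi_hu+\pi_hRb$ satisfies $dw=du_h$ and $\norm{u-w}_V\lesssim E_V(u)$. Thus $x:=(\pi_h\omega-\omega_h,w-u_h)$ belongs to $X_h$. By \eqref{eq:orth} we have $a(x,y)=a(x-e,y)$ for all $y\in X_h$, and \eqref{eq:stab} gives
\[
\norm{x}_V\lesssim\norm{x-e}_V=\norm{(\pi_h\omega-\omega,w-u)}_V\lesssim E_V(\omega)+E_V(u).
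\]
The triangle inequality yields \eqref{eq:err1}.

Next, $p\in\fB^3$ and $p_h\in\fB^3_h$, so $q:=\pi_hp-p_h$ lies in $\fB^3_h$. Taking $\tau=0$ and $v=\pi_hRq$ in \eqref{eq:orth},
\[
\norm{q}^2=\ip{\pi_hp-p}{q}+a(e,(0,v))\lesssim(E(p)+\norm{e}_V)\norm{q}.
\]
Hence $\norm{p-p_h}\lesssim E(p)+\norm{e}_V$. Finally \eqref{eq:div} gives $\phi-\phi_h=(I-P_h)(du+\phi)-d(u-u_h)$, so $\norm{\phi-\phi_h}\le E(\phi)+2\norm{d(u-u_h)}$. Together with \eqref{eq:err1} this proves \eqref{eq:err2}.
\end{proof}

\begin{remark}
The sum of \eqref{eq:err1} and \eqref{eq:err2} is the estimate of \cite[Section 4.3]{Hanot}, without its additional term $\mu_0E(P_\fB p)$. Estimate \eqref{eq:err1} is the pressure-robust estimate of \cite[Section 5.2]{Hanot}. For the spaces $P^-_r\Lambda^k$ and a smooth solution, both right-hand sides are $\mathcal{O}(h^r)$.
\end{remark}

\section{Assumptions and conserved quantities}\label{sec:conserved}

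\subsection{The uniqueness assumption}
In \cite[Section 4]{Hanot} the primal operator $\overline{L}_1$ and the dual operator $\overline{L}_1'$ are assumed to be isomorphisms from $(V^2\cap V_2^*)\times(V_3^*\cap\fB^3)$ onto the dual of $V_2^*\times\fB^3$. They are defined by
\begin{align*}
\overline{L}_1(u,p)(v,q)&:=\nu\ip{d^*u}{d^*v}+\ip{l_3d^*u+l_5u-d^*p}{v}+\ip{du}{q},\\
\overline{L}_1'(z,s)(v,q)&:=\ip{\nu d^*z+l_3^*z}{d^*v}+\ip{l_5^*z+d^*s}{v}-\ip{dz}{q}.
\end{align*}
Regularity conditions are also imposed there. In particular the velocity $z$ of $K:=(\overline{L}_1')^{-1}$ must have $dd^*z$ and $dl_3^*z$ bounded in $W^2$ by the data. The next lemma shows that our hypothesis is implied by a small part of these.

\begin{lemma}
If $\overline{L}_1$ is injective, then \eqref{eq:U} holds.
\end{lemma}
\begin{proof}
Let $(\omega,u,p,\phi)$ solve \eqref{eq:problem} with zero data. The last two lines give $du=0$, $\phi=0$ and $p\in\fB^3$. The first gives $u\in V_2^*$ and $d^*u=\omega$. The second gives $p\in V_3^*$ and $d^*p=\nu d\omega+l_3\omega+l_5u$. Pairing this identity with $v\in V_2^*$ shows that $\overline{L}_1(u,p)=0$. So $u$, $p$ and $\omega$ vanish.
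\end{proof}

As in \cite{ArnoldLi,Hanot}, the hypothesis is generic.

\begin{lemma}\label{lem:generic}
Assumption \eqref{eq:U} holds with $l_5+\gamma I$ in place of $l_5$ for all $\gamma>\gamma_0:=\norm{l_5}+\norm{l_3}^2/(4\nu)$. The real $\gamma$ for which it fails have no finite accumulation point.
\end{lemma}
\begin{proof}
Let $x=(\omega,u)\in X$ have zero residual for the shifted form. Testing with $(\omega,0)$ shows that $u=0$ implies $x=0$. Testing with $(\nu\omega,u)$ gives
\begin{equation}\label{eq:energy}
0=\nu\norm{\omega}^2+\ip{l_3\omega+l_5u}{u}+\gamma\norm{u}^2\ge(\gamma-\gamma_0)\norm{u}^2 .
\end{equation}
With Lemma \ref{lem:U} this proves the first claim.

Fix $\gamma_1>\gamma_0$. For $f\in W^2$, let $Tf$ be the velocity given by Theorem \ref{th:reduced} for $h=0$, the shift $\gamma_1$ and $F(\tau,v)=\ip{f}{v}$. Then $dTf=0$ and $d^*Tf$ is the corresponding vorticity, so $T$ is compact on $W^2$ by (A1). If \eqref{eq:U} fails for the shift $\gamma$, then $u=(\gamma_1-\gamma)Tu$ for some $u\ne0$. The second claim follows since the eigenvalues of $T$ are bounded and can accumulate only at zero.
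\end{proof}

\begin{remark}
The maps \eqref{eq:step} are bounded as soon as $u^{n-1},\omega^{n-1}\in L^\infty$. Since $\ip{\omega^{n-1}\times u}{u}=0$, the computation \eqref{eq:energy} gives \eqref{eq:U} whenever $\delta t\,\theta^2\norm{u^{n-1}}_{L^\infty}^2<4\nu$. By Lemma \ref{lem:generic}, it also holds for all other time steps outside a countable set. The conditions $u^{n-1}\in H^2$ and $\Omega$ smooth enough, used in \cite[Section 5.1]{Hanot}, are not needed.
\end{remark}

\subsection{Vanishing divergence and pressure-robustness}
If $f_3=0$, then $du_h=P_{\fB_h}f_3=0$, so the discrete velocity is divergence free pointwise. Now add to $f_2$ a gradient $\nabla s=-d^*s$, with $s\in V_3^*$. For $v\in V^2_h$ we have $\ip{d^*s}{v}=\ip{P_{\fB_h}s}{dv}$. Hence the new discrete solution is $(\omega_h,u_h,p_h+P_{\fB_h}s,\phi_h)$, and only the pressure has changed. Neither this property nor \eqref{eq:err1} requires $\fH^2=\{0\}$.

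\appendix
\section{Size of the constants}\label{sec:constants}
The constants of \cite{Hanot} are expressed with $\norm{K}$, and its mesh threshold with approximation numbers. We show that information of both kinds can be recovered from Lemma \ref{lem:garding}. Hidden constants are again independent of $M$.

\begin{lemma}
Under the invertibility hypotheses of \cite{Hanot}, $M\lesssim1+\norm{K}$.
\end{lemma}
\begin{proof}
Let $x=(\omega,u)\in X$, $(z,s):=K(u,0)$ and $\xi:=-\nu d^*z-l_3^*z$. The dual equations say that $dz=0$ and that $\ip{\xi}{d^*v}=\ip{l_5^*z+d^*s-u}{v}$ for all $v\in V_2^*$. Since $d$ is closed, $\xi\in V^1$ and $d\xi=l_5^*z+d^*s-u$. So $(\xi,z)\in X$, with norm $\lesssim(1+\norm{K})\norm{u}$, and
\[
a(x,(\xi,z))=\ip{u}{l_5^*z-d\xi}=\ip{u}{u-d^*s}=\norm{u}^2 .
\]
Hence $\norm{u}\lesssim(1+\norm{K})\,r(x)$. We conclude with Lemma \ref{lem:garding}, which gives $\norm{x}_V\lesssim r(x)+\norm{u}$.
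\end{proof}

For the threshold we use the argument of Schatz \cite{Schatz}. Assume \eqref{eq:U} and let $J(\omega,u):=(Ru,P_\fH u)$, a compact map from $X$ to $W^1\times W^2$. By Theorem \ref{th:reduced} there is a compact map $S:W^1\times W^2\to X$ such that $a(x,Sg)=\ip{Jx}{g}$ for all $x\in X$, and $\norm{S}\lesssim M$. Since $\pi_h\to I$ pointwise and boundedly on $X$, the numbers $\epsilon_h:=\norm{(I-\pi_h)S}$ tend to zero.

\begin{lemma}
There is $c>0$, depending only on $\nu$, $\norm{l_3}$, $\norm{l_5}$, $c_p$ and $c_\pi$, such that \eqref{eq:stab} holds whenever $\epsilon_h\le c$.
\end{lemma}
\begin{proof}
For $x\in X_h$ and $y:=SJx$,
\[
\norm{Jx}^2=a(x,y-\pi_hy)+a(x,\pi_hy)\lesssim\big(\epsilon_h\norm{x}_V+Mr_h(x)\big)\norm{Jx}.
\]
Lemma \ref{lem:garding} then gives $\norm{x}_V\lesssim(1+M)\,r_h(x)+\epsilon_h\norm{x}_V$, and the last term is absorbed when $\epsilon_h$ is small.
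\end{proof}

\end{document}
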